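\documentclass[a4paper,10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}{Observation}
\newtheorem*{claim}{Claim}

\title{Kirkman triple systems of high girth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that for each fixed $g$ and all sufficiently large
$n\equiv 3\pmod 6$, some Steiner triple system on $n$ points is resolvable
and has girth greater than $g$. The case $g=6$ settles, for all large orders,
the existence problem for anti-Pasch Kirkman triple systems, which Chee,
Colbourn and Ling solved for $n\equiv 9\pmod{18}$ in 2000.
\end{abstract}

\section{Introduction}

A \emph{Steiner triple system} of order $n$ is a family of triples of an
$n$-set in which every pair of points lies in exactly one triple. Such a system
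exists if and only if $n\equiv 1,3\pmod 6$. It is called \emph{resolvable}, or
a \emph{Kirkman triple system}, if its triples can be partitioned into perfect
matchings. This requires $n\equiv 3\pmod 6$. Whether that condition suffices is
the general form of Kirkman's schoolgirl problem from 1850, and Ray-Chaudhuri
and Wilson~\cite{rw} published a proof that it does in 1971.

A second classical question asks how sparse a Steiner triple system can be
locally. Its \emph{girth} is the least $j\ge 4$ for which some set of $j$
points contains at least $j-2$ triples. Systems of girth greater than $6$ are
known as \emph{anti-Pasch}, and their orders were determined by Grannell, Griggs
and Whitehead~\cite{ggw}. In 1973, Erd\H{o}s~\cite{erdos} conjectured that for
every $g$, all large admissible orders allow a system of girth greater than
$g$. Approximate versions were obtained by Glock, K\"uhn, Lo and
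Osthus~\cite{gklo} and by Bohman and Warnke~\cite{bw}. Kwan, Sah, Sawhney and
Simkin~\cite{ksss} then proved the conjecture, and Delcourt and
Postle~\cite{dp} extended it to all Steiner systems.

Much less is known about having both properties at once. Chee, Colbourn and
Ling~\cite{ccl} were led to anti-Pasch Kirkman triple systems by the design of
erasure codes for disk arrays. They constructed them for $n\equiv 9\pmod{18}$,
which is one third of the admissible orders. Their existence problem is the
first nontrivial case of the following common strengthening of the problems of
Kirkman and Erd\H{o}s.

\begin{quote}
\emph{Given $g$, is there a Kirkman triple system of girth greater than $g$ for
every sufficiently large order $n\equiv 3\pmod 6$?}
\end{quote}

Very recently, Hou and Zhang~\cite{hz} gave a general criterion for a regular
hypergraph to be resolvable. They deduced that almost every Steiner triple
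system of order $n\equiv 3\pmod 6$ is resolvable, as conjectured by Ferber and
Kwan~\cite{fk} (see also~\cite{other}). This does not answer the question
above, because even the anti-Pasch systems form only an $e^{-\Omega(n^2)}$
fraction of all systems; see the discussion in the introduction of~\cite{ksss}.

\medskip
\paragraph{\textbf{Our contribution.}} We answer the question affirmatively. We
know of no earlier proof that Kirkman triple systems of arbitrarily large girth
exist at all, and of no earlier result covering all large orders when $g=6$.

\begin{theorem}\label{thm:main}
For every $g\in\mathbb{N}$ there is $n_0\in\mathbb{N}$ such that for every
$n\ge n_0$ with $n\equiv 3\pmod 6$, there is a Kirkman triple system of order
$n$ and girth greater than $g$.
\end{theorem}

The theorem says nothing about small orders, and we leave open the analogous
question for blocks of size four or more. Our proof uses the main theorems of
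the preprints~\cite{dp} and~\cite{hz} as black boxes. The criterion
of~\cite{hz} asks for many copies of a small configuration, called a
transporter, between any two points. We find one transporter in a fixed triple
system of high girth, and place randomly labelled copies of that system on the
lines of a locally sparse design with long lines. The girth stays high whatever
the labellings are, and the randomness supplies the transporters. Most of the
work lies in doing this for every large order. We use variants of the classical
recursive constructions of design theory~\cite{rw,wilson}, and control their
girth with the predimension of Hrushovski~\cite{hrushovski}, in the form used
for linear spaces by Baldwin and Paolini~\cite{bp}.

\medskip
\paragraph{\textbf{Notation.}} We write $t^+:=\max\{t,0\}$. A \emph{linear
space} is a finite set of points with a family of subsets of size at least two,
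called \emph{lines}, such that any two distinct points lie on exactly one line.
A set of points is \emph{collinear} if it is contained in a line. An $S(2,k,v)$
is a linear space on $v$ points in which all lines have size $k$.

Following~\cite{hz}, a \emph{transporter from $x$ to $y$} in a $3$-uniform
hypergraph is a pair $(R,B)$ of edge-disjoint matchings such that $R$ covers
exactly $I\cup\{x\}$ and $B$ covers exactly $I\cup\{y\}$, where $x\ne y$ and
$x,y\notin I$. The points $x,y$ are its \emph{ends}, and the points of $I$ are
\emph{internal}. The edge of $R$ through $x$ and the edge of $B$ through $y$
are its \emph{root edges}, and the remaining edges form its \emph{core}. Note
that $(B,R)$ is a transporter from $y$ to $x$.

\section{Proof of Theorem~\ref{thm:main}}

We begin with the two results that we quote. The first is the case of pairs in
the theorem of Delcourt and Postle. For $k=3$ it was first proved
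in~\cite{ksss}.

\begin{theorem}[{\cite[Theorem~1.6]{dp}}]\label{thm:dp}
Let $k\ge 3$ and $h\ge 2$ be integers. For every sufficiently large $v$ with
$(k-1)\mid(v-1)$ and $k(k-1)\mid v(v-1)$, there is an $S(2,k,v)$ in which any
$i$ lines, $2\le i\le h$, cover at least $(k-2)i+3$ points.
\end{theorem}

The divisibility conditions hold whenever $v\equiv 1$ or $v\equiv k$ modulo
$k(k-1)$. The second result is the criterion of Hou and Zhang, which we state
for $3$-uniform hypergraphs with a single vertex class.

\begin{theorem}[{\cite[Theorem~2.2]{hz}}]\label{thm:hz}
Fix $c_0,c,L,h>0$, and let $\nu$ be a sufficiently large integer. Let $H$ be a
simple $d$-regular $3$-uniform hypergraph on $3\nu$ vertices with the following
properties.
\begin{enumerate}[label=(\roman*)]
\item We have $c_0\nu\le d\le \nu^L$, and every set of $s\in\{2,3\}$ vertices
lies in at most $L\max\{1,d/\nu^{s-1}\}$ edges.
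\item The vertex--edge incidence matrix $C$ of $H$ has a right inverse
$C^\dagger$ with $\|C^\dagger z\|_\infty\le \frac{L}{d}\|z\|_\infty$ for all
$z\in\mathbb{R}^{V(H)}$.
\item For all distinct vertices $x,y$ there is a family of at least $c\nu d$
transporters from $x$ to $y$, each with at most $h$ edges and at most $h$
internal vertices. Every edge lies in the core of at most one of them, every
vertex is internal in at most $Ld$ of them, and every edge is a root edge of at
most $L\nu$ of them.
\end{enumerate}
Then the edges of $H$ can be partitioned into perfect matchings.
\end{theorem}

For Steiner triple systems, most of these conditions hold automatically.

\begin{lemma}\label{lemma:criterion}
Fix $\gamma>0$, and let $H$ be a Steiner triple system of sufficiently large
order $n\equiv 3\pmod 6$. Suppose that for all distinct points $x,y$ there are
at least $\gamma n^2$ transporters from $x$ to $y$ with pairwise disjoint
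cores, each having at most $40$ points and two disjoint root edges. Then $H$ is
resolvable.
\end{lemma}

\begin{proof}
We apply Theorem~\ref{thm:hz} with $c_0=1$, $c=\gamma$, $L=7$ and $h=40$. Here
$\nu=n/3$ and $d=(n-1)/2$, so $\nu\le d\le 2\nu$, and (i) is clear. For (ii),
let $I$ and $J$ be the identity and all-ones matrices. Since
$CC^{T}=(d-1)I+J$, a right inverse of $C$ is
\[
C^\dagger:=\frac{1}{d-1}\,C^{T}\Bigl(I-\frac{1}{d-1+n}J\Bigr).
\]
Every row of $C^T$ has three ones, so
$\|C^\dagger z\|_\infty\le\frac{6}{d-1}\|z\|_\infty\le\frac{7}{d}\|z\|_\infty$.

For (iii), take the given family, which has at least $\gamma\nu d$ members. As
the two root edges of a member are disjoint, each of its internal points lies
in an edge of its core. The cores are pairwise disjoint, so a point is internal
in at most $d$ members. Finally, given an edge $e$, fix a point
$z\in e\setminus\{x,y\}$. This point is internal in every member that has $e$
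as a root edge, so there are at most $d\le 2\nu$ such members.
\end{proof}

Next, we extend the notion of girth to linear spaces with lines of different
sizes. For a set $X$ of points in a linear space, put
\[
\delta(X):=|X|-\sum_{\text{lines }\ell}\bigl(|\ell\cap X|-2\bigr)^+.
\]
A collinear set has $\delta(X)=\min\{|X|,2\}$. We call the space
\emph{$g$-thin} if $\delta(X)\ge 3$ for every non-collinear set $X$ with
$|X|\le g$. In a $g$-thin space, every set of at most $g$ points therefore
satisfies $\delta(X)\ge\min\{|X|,2\}$. In a Steiner triple system, $\delta(X)$
is $|X|$ minus the number of triples inside $X$. Hence such a system is
$g$-thin if and only if its girth is greater than $g$.

\begin{observation}\label{obs:thin}
For all $k\ge 3$ and $g\ge 2$, there is a $g$-thin $S(2,k,v)$ for every
sufficiently large $v$ with $(k-1)\mid(v-1)$ and $k(k-1)\mid v(v-1)$.
\end{observation}

\begin{proof}
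Apply Theorem~\ref{thm:dp} with $h=g^2$. Let $X$ be non-collinear with
$|X|\le g$, and let $\ell_1,\dots,\ell_i$ be the lines with at least three
points in $X$, so that $i\le g^2$. If $i=0$, then $\delta(X)=|X|\ge 3$. If
$i=1$, then $\delta(X)=2+|X\setminus\ell_1|\ge 3$. Otherwise,
\[
(k-2)i+3\le|\ell_1\cup\dots\cup\ell_i|
\le|X|+\sum_{j=1}^{i}\bigl(k-|\ell_j\cap X|\bigr)=\delta(X)+(k-2)i.
\qedhere
\]
\end{proof}

For large $k$, these designs exist only for a small proportion of all orders.
To reach further orders, we will replace some points by whole lines. With $g$
fixed, call two disjoint lines \emph{skew} if $\delta(X)\ge 4$ for every set
$X$ of at most $g$ points that has at least two points on each of them.

\begin{lemma}\label{lemma:inflate}
Let $\mathcal{M}$ be a $g$-thin linear space on a set $P$ of at least two
points, and let $G_p$, $p\in P$, be disjoint non-empty sets. Call $p$
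\emph{large} if $|G_p|\ge 2$, and suppose that no three large points are
collinear. For each line $M$ of $\mathcal{M}$, let $\mathcal{I}_M$ be a
$g$-thin linear space on $G_M:=\bigcup_{p\in M}G_p$ such that
\begin{enumerate}[label=(\roman*)]
\item $G_p$ is a line of $\mathcal{I}_M$ for every large $p\in M$, and
\item if $M$ has two large points $p,p'$, then $G_p$ and $G_{p'}$ are skew in
$\mathcal{I}_M$.
\end{enumerate}
Then the lines of all the $\mathcal{I}_M$ together form a $g$-thin linear space
on $\bigcup_{p\in P}G_p$. Moreover, every set $X$ of at most $g$ of its points
satisfies
\begin{equation}\label{eq:inflate}
\delta(X)\ge\delta_{\mathcal{M}}(Y)+s,
\end{equation}
where $Y:=\{p: X\cap G_p\neq\emptyset\}$ and $s:=|\{p:|X\cap G_p|\ge 2\}|$.
\end{lemma}

\begin{proof}
Two points of the same set $G_p$ lie on the line $G_p$ and on no other. Two
points of different sets lie in exactly one $G_M$, and so on exactly one line.
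Thus we have a linear space, and it induces $\mathcal{I}_M$ on $G_M$.

Let $r_p:=\min\{|X\cap G_p|,2\}$. Let $e_M$ be the sum of
$(|\ell\cap X|-2)^+$ over the lines $\ell$ of $\mathcal{I}_M$ that are not of
the form $G_p$, and let $s_M$ be the number of $p\in M$ with $r_p=2$. Then
\begin{align*}
\delta(X)&=\sum_{p\in P}r_p-\sum_M e_M=|Y|+s-\sum_M e_M,\\
\delta(X\cap G_M)&=\sum_{p\in M}r_p-e_M=|Y\cap M|+s_M-e_M.
\end{align*}
If $|Y\cap M|\le 1$, then $e_M=0$. If $|Y\cap M|\ge 2$, we claim that
$\delta(X\cap G_M)\ge 2+s_M$. For $s_M=0$ this holds because $X\cap G_M$ has at
least two points. For $s_M=1$ the set has two points on a line $G_p$ and one
point off it, so it is non-collinear. For $s_M=2$ the claim is (ii). In all
cases $e_M\le(|Y\cap M|-2)^+$, and \eqref{eq:inflate} follows.

Now let $X$ be non-collinear. If $Y$ is non-collinear, then $\delta(X)\ge 3$ by
\eqref{eq:inflate}. Otherwise $X$ lies in some $G_M$, and $\delta(X)\ge 3$
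because $\mathcal{I}_M$ is $g$-thin.
\end{proof}

To use Lemma~\ref{lemma:inflate} with many large points, we need a design with
two skew lines. The lemma itself provides one when applied with a single large
point.

\begin{lemma}\label{lemma:skew}
For all $k\ge 3$ and $g\ge 2$, there are arbitrarily large
$v\equiv 1\pmod{k(k-1)}$ for which there exist both a $g$-thin $S(2,k,v)$ and a
$g$-thin $S(2,k,v+k-1)$ with two skew lines.
\end{lemma}

\begin{proof}
By Observation~\ref{obs:thin}, we can fix $Q\equiv 1\pmod{k(k-1)}$ with $Q>k$
for which a $g$-thin $S(2,k,Q)$ and a $g$-thin $S(2,k,Q+k-1)$ exist. For every
sufficiently large $v\equiv 1\pmod{Q(Q-1)}$, the same observation gives a
$g$-thin $S(2,k,v)$ and a $g$-thin $S(2,Q,v)$. Call the latter $\mathcal{M}$.

Apply Lemma~\ref{lemma:inflate} to $\mathcal{M}$ with one large point $p$, for
which $|G_p|=k$. On the lines through $p$ we use the $S(2,k,Q+k-1)$, labelled
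so that $G_p$ is a line. On all other lines we use the $S(2,k,Q)$. The result
is a $g$-thin $S(2,k,v+k-1)$.

Take a line $M$ of $\mathcal{M}$ that misses $p$, and a line $\ell$ of
$\mathcal{I}_M$. Suppose that $X$ has at most $g$ points, including two on
$G_p$ and two on $\ell$. Then $Y$ contains $p$ and two points of $M$, so it is
non-collinear, and $s=1$. By \eqref{eq:inflate} we have $\delta(X)\ge 4$. Hence
$G_p$ and $\ell$ are skew.
\end{proof}

We can now build thin linear spaces of every large order congruent to $1$
modulo $3$, in which almost all lines have the same size.

\begin{lemma}\label{lemma:master}
Let $g\ge 2$, and let $k\ge 4$ with $k\equiv 1\pmod 3$. There are integers
$q\ge 2k$ and $K$, with $q\equiv 1\pmod 3$, such that for every sufficiently
large $m\equiv 1\pmod 3$ there is a $g$-thin linear space on $m$ points with
the following properties.
\begin{enumerate}[label=(\roman*)]
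\item The size of every line lies between $k-1$ and $q$, and is congruent to
$0$ or $1$ modulo $3$.
\item There is a set $Z$ of at most $K$ points such that every point outside
$Z$ lies on at most $K$ lines of size different from $q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $v\ge 3k$ as in Lemma~\ref{lemma:skew}, and put $q:=v-(k-1)$. Then
$q\equiv 1\pmod{k-1}$, and in particular $q\equiv 1\pmod 3$. Given $m$, choose
$j\in\{0,3,6,\dots,k-4\}$ with $m+j\equiv 1\pmod{k-1}$. Since $k-1$ divides
$q(q-1)$, we can write
\[
m+j=w+u(k-1),\qquad w\equiv 1\pmod{q(q-1)},\qquad 0\le u<q^2.
\]
As $w$ grows with $m$, Observation~\ref{obs:thin} gives a $g$-thin $S(2,q,w)$,
which we call $\mathcal{M}$. Since $u$ is bounded and $w$ is large, we can
greedily choose a set $U$ of $u$ points of $\mathcal{M}$ with no three
collinear. Only $O(w)$ of the $\Omega(w^2)$ lines meet $U$, so we can also fix
a line $\ell$ disjoint from $U$.

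Apply Lemma~\ref{lemma:inflate} with $|G_p|=k$ for $p\in U$ and $G_p=\{p\}$ for
all other $p$. If a line $M$ misses $U$, let $\mathcal{I}_M$ consist of the
single line $M$. If $M$ contains one point of $U$, then $|G_M|=q+k-1=v$, and we
use the $S(2,k,v)$ from Lemma~\ref{lemma:skew}. If $M$ contains two points of
$U$, then $|G_M|=v+k-1$, and we use the design with two skew lines. In both
cases we label the design so that the hypotheses of Lemma~\ref{lemma:inflate}
hold. We obtain a $g$-thin linear space on $m+j$ points whose lines have size
$k$ or $q$.

Now delete $j$ points of $\ell$. This leaves $m$ points and does not change
$\delta$ on their subsets, so the space is still $g$-thin. The line $\ell$ now
has size $q-j\ge k$, which is congruent to $1$ modulo $3$. Every other line has
lost at most one point. This proves (i).

For (ii), let $Z:=\bigcup_{p\in U}G_p$, and consider a point $z\notin Z$. A
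line through $z$ of size different from $q$ either contained a deleted point,
or comes from $\mathcal{I}_M$ for a line $M$ joining $z$ to a point of $U$.
There are at most $j$ lines of the first kind and at most $u(v+k)$ of the
second. Hence $K:=q^2(v+k)+k$ suffices.
\end{proof}

The next lemma turns such a linear space into a Steiner triple system by
doubling its points and adding one new point.

\begin{lemma}\label{lemma:double}
Let $\mathcal{M}$ be a $(g+1)$-thin linear space on a set $P$ of at least two
points. Let $V:=(P\times\{0,1\})\cup\{\infty\}$, and let
$T_p:=\{\infty,(p,0),(p,1)\}$ for $p\in P$. For each line $M$, let
$\mathcal{S}_M$ be a $(g+1)$-thin Steiner triple system on
$V_M:=(M\times\{0,1\})\cup\{\infty\}$ whose triples through $\infty$ are the
$T_p$ with $p\in M$. Then $\bigcup_M\mathcal{S}_M$ is a Steiner triple system
on $V$ of girth greater than $g$.
\end{lemma}

\begin{proof}
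A pair inside some $T_p$ lies in $T_p$ and in no other triple, and every other
pair lies in exactly one $V_M$. So the union is a Steiner triple system, and it
induces $\mathcal{S}_M$ on $V_M$.

Let $X\subseteq V$ with $4\le|X|\le g$. We must show that $\delta(X)\ge 3$. If
$X$ contains both $(p,0)$ and $(p,1)$ for some $p$ but does not contain
$\infty$, we add $\infty$ to $X$. This creates at least one triple, so it does
not increase $\delta(X)$, and we still have $|X|\le g+1$. Let $Y\subseteq P$ be
the projection of $X\setminus\{\infty\}$. Let $e_M$ be the number of triples of
$\mathcal{S}_M$ that lie in $X$ and avoid $\infty$. Note that $e_M=0$ if
$|Y\cap M|\le 1$.

Suppose first that $\infty\in X$. Each $p\in Y$ contributes either one point,
or two points and the triple $T_p$. Therefore
\[
\delta(X)=1+|Y|-\sum_M e_M
\qquad\text{and}\qquad
\delta(X\cap V_M)=1+|Y\cap M|-e_M.
\]
If $|Y\cap M|\ge 2$, then $X\cap V_M$ is non-collinear, which gives
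$e_M\le|Y\cap M|-2$. Hence $\delta(X)\ge 1+\delta_{\mathcal{M}}(Y)\ge 3$, where
the last step uses $|Y|\ge 2$.

Suppose now that $\infty\notin X$, so that $X$ projects bijectively onto $Y$.
Then
\[
e_M=|Y\cap M|-\delta(X\cap V_M)\le(|Y\cap M|-2)^+,
\]
and hence $\delta(X)\ge\delta_{\mathcal{M}}(Y)$. This is at least $3$ unless
$Y$ is collinear. In that case $X$ lies in one set $V_M$, and $\delta(X)\ge 3$
because $\mathcal{S}_M$ is $(g+1)$-thin.
\end{proof}

The last ingredient is a single transporter. Its existence follows from high
girth alone.

\begin{lemma}\label{lemma:seed}
Every Steiner triple system of order $N>75$ and girth greater than $11$ contains
a transporter on $10$ points. It also has a further point $\infty$ such that
each triple through $\infty$ contains at most one of these $10$ points.
\end{lemma}

\begin{proof}
For distinct points $a,b$, write $ab$ for the third point of the triple through
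them, and put $aa:=a$. Then $ab=ba$, and $b\mapsto ab$ is a bijection for each
$a$. Consider the ten expressions $a,b,c,d,ab,ac,ad,bc,bd,cd$ in four
variables, together with
\[
x_1:=(ab)(cd),\qquad x_2:=(ac)(bd),\qquad x_3:=(ad)(bc).
\]
Each expression is a bijective function of any one of its variables when the
others are fixed. Take two of the thirteen expressions, not both among
$x_1,x_2,x_3$. Some variable occurs in exactly one of them, so they agree for
at most $N^3$ choices of $(a,b,c,d)$. There are $75$ such pairs and $N>75$.
Hence we can choose $a,b,c,d$ so that the first ten expressions give ten
distinct points, none of which is $x_1$, $x_2$ or $x_3$.

If $x_1=x_2=x_3$, then we have $11$ points containing $9$ triples, namely six
of the form $\{a,b,ab\}$ and three of the form $\{ab,cd,x_1\}$. This
contradicts the girth assumption. After renaming $a,b,c,d$, we may therefore
assume that $x_1\ne x_2$. Then
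\begin{align*}
R&:=\bigl\{\{a,c,ac\},\ \{b,d,bd\},\ \{ab,cd,x_1\}\bigr\},\\
B&:=\bigl\{\{a,b,ab\},\ \{c,d,cd\},\ \{ac,bd,x_2\}\bigr\}
\end{align*}
form a transporter from $x_1$ to $x_2$ on $10$ points. For $\infty$, take any
point other than these $10$ and the at most $45$ third points of their pairs.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $g\ge 11$. By Observation~\ref{obs:thin}, we can fix
$k\ge 40$ with $k\equiv 1\pmod 3$ such that $(g+1)$-thin Steiner triple systems
exist for all orders that are at least $2k-1$ and congruent to $1$ or $3$
modulo $6$. Let $q$ and $K$ be given by Lemma~\ref{lemma:master} for $g+1$ and
$k$, and put
\[
\eta:=\frac{1}{128q^5},\qquad \gamma:=\frac{\eta}{160q}.
\]
All these constants depend only on $g$. Let $n\equiv 3\pmod 6$ be sufficiently
large, and put $m:=(n-1)/2$, so that $m\equiv 1\pmod 3$. Let $\mathcal{M}$ be a
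$(g+1)$-thin linear space on a set $P$ of $m$ points as in
Lemma~\ref{lemma:master}, with exceptional set $Z$. We use the notation of
Lemma~\ref{lemma:double}, and write $\pi\colon V\setminus\{\infty\}\to P$ for
the projection.

\smallskip
\emph{The construction.} For every line $M$, the number $2|M|+1$ is at least
$2k-1$ and congruent to $1$ or $3$ modulo $6$. If $|M|\ne q$, let
$\mathcal{S}_M$ be any $(g+1)$-thin Steiner triple system on $V_M$, labelled so
that its triples through $\infty$ are the $T_p$ with $p\in M$.

For the lines of size $q$, fix one $(g+1)$-thin system $\mathcal{S}$ of order
$2q+1$, with a transporter and a point $\infty$ as in Lemma~\ref{lemma:seed}.
Independently for each such line $M$, choose a uniformly random bijection from
the points of $\mathcal{S}$ to $V_M$ that fixes $\infty$ and maps the triples
through $\infty$ to the $T_p$ with $p\in M$. Let $\mathcal{S}_M$ be the image
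of $\mathcal{S}$, and say that the image of the transporter is \emph{planted
on} $M$. A planted transporter avoids $\infty$, and $\pi$ is injective on its
points. Transporters planted on different lines have no triple in common.

By Lemma~\ref{lemma:double}, every outcome gives a Steiner triple system
$H:=\bigcup_M\mathcal{S}_M$ of order $n$ and girth greater than $g$. It remains
to find an outcome for which $H$ is resolvable.

\smallskip
\emph{Choosing the outcome.} Call two points \emph{linked} if they are the ends
of a planted transporter. We show that with positive probability the following
holds.
\begin{itemize}
\item[$(\ast)$] For all $\alpha,\beta\in V\setminus\{\infty\}$ such that
$\pi(\alpha)$ and $\pi(\beta)$ are distinct and lie outside $Z$, at least
$\eta m$ points are linked to both $\alpha$ and $\beta$.
\end{itemize}
Fix such $\alpha$ and $\beta$. Consider the points $z\in P$ that are not on the
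line through $\pi(\alpha)$ and $\pi(\beta)$, and are joined to both of these
points by lines of size $q$. There are at least $m-(2K+1)q\ge m/2$ of them.
Repeatedly choose one such $z$ and discard all points on its two joining lines.
In this way we choose at least $m/(4q)$ points $z$ whose joining lines are all
distinct.

For each chosen $z$, the point $(z,0)$ is linked to $\alpha$ with probability
at least $\frac{1}{2q(2q-2)}\ge\frac{1}{4q^2}$, and likewise to $\beta$. All
these events depend on different lines, so they are independent. The expected
number of chosen $z$ with $(z,0)$ linked to both points is thus at least
$m/(64q^5)=2\eta m$. By Chernoff's inequality, this number is less than
$\eta m$ with probability at most $e^{-\eta m/4}$. A union bound over the at
most $n^2$ pairs $(\alpha,\beta)$ shows that some outcome satisfies $(\ast)$,
and we fix it.

\smallskip
\emph{Finding the transporters.} Let $x,y\in V$ be distinct. Call a transporter
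from $x$ to $y$ \emph{standard} if it has at most $40$ points, its root edges
are disjoint, and its core is the union of four planted transporters. Let
$\mathfrak{T}$ be a maximal family of standard transporters from $x$ to $y$
with pairwise disjoint cores. We will show that
$|\mathfrak{T}|\ge\gamma m^2$. As $m\ge n/3$, Lemma~\ref{lemma:criterion} then
implies that $H$ is resolvable.

Suppose that $|\mathfrak{T}|<\gamma m^2$. Call a line of $\mathcal{M}$
\emph{used} if the transporter planted on it is one of the four in the core of
some member of $\mathfrak{T}$. There are fewer than $4\gamma m^2$ used lines.
Call a point of $P$ \emph{busy} if it lies on at least $\eta m/4$ used lines.
The number of busy points is at most
\[
\frac{4\gamma m^2\cdot q}{\eta m/4}=\frac{m}{10}.
\]
Let $W$ consist of $\infty$ and all points of $V$ whose projection is busy or
lies in $Z$. Then $|W|\le m/5+2K+1$.

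\begin{claim}
Let $\alpha,\beta\in V\setminus W$ with $\pi(\alpha)\ne\pi(\beta)$, and let
$F\subseteq V\setminus\{\alpha,\beta\}$ with $|F|\le 21$. Then there are a
point $\omega$ and two transporters planted on unused lines, with ends
$\{\alpha,\omega\}$ and $\{\omega,\beta\}$, that avoid $F$ and have only the
point $\omega$ in common.
\end{claim}

To prove the claim, start with the at least $\eta m$ candidates $\omega$ given
by $(\ast)$. For each of them, let $M_1$ be the line through $\pi(\alpha)$ and
$\pi(\omega)$, and let $M_2$ be the line through $\pi(\omega)$ and
$\pi(\beta)$. A line carries only one planted transporter, so it serves as
$M_1$ for at most one candidate, and as $M_2$ for at most one. Discard $\omega$
if one of the following holds:
\begin{itemize}
\item $M_1$ or $M_2$ is used;
\item $M_1$ contains a point other than $\pi(\alpha)$ that is the projection of
a point of $F\cup\{\beta\}$;
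\item $M_2$ contains a point other than $\pi(\beta)$ that is the projection of
a point of $F\cup\{\alpha\}$.
\end{itemize}
This discards fewer than $\eta m/2+44$ candidates, so some $\omega$ remains.
The transporter planted on $M_1$ avoids $\infty$, and $\alpha$ is its only
point with projection $\pi(\alpha)$. Hence it avoids $F$, and by symmetry so
does the transporter planted on $M_2$. Moreover, $M_1\ne M_2$ because
$\pi(\beta)\notin M_1$. So a common point of the two transporters has
projection $\pi(\omega)$, and must be $\omega$. This proves the claim.

Every point of $H$ lies in $m$ triples, which are otherwise disjoint. We can
therefore choose a triple $e=\{x,a,a'\}$ with $a,a'\notin W\cup\{y\}$. We can
then choose a triple $f=\{y,b,b'\}$ with $b,b'\notin W\cup\{x\}$ and
$\pi(b),\pi(b')\notin\{\pi(a),\pi(a')\}$. These two triples are disjoint.

Apply the claim to $b$ and $a$ with $F=\{x,y,a',b'\}$. We obtain transporters
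$(R_1,B_1)$ from $b$ to some point $\omega$ and $(R_2,B_2)$ from $\omega$ to
$a$, which have $19$ points in total. Apply the claim again to $b'$ and $a'$,
with $F$ consisting of these $19$ points together with $x$ and $y$. We obtain
transporters $(R_3,B_3)$ from $b'$ to some point $\omega'$ and $(R_4,B_4)$ from
$\omega'$ to $a'$. Put
\[
R:=\{e\}\cup R_1\cup R_2\cup R_3\cup R_4,\qquad
B:=\{f\}\cup B_1\cup B_2\cup B_3\cup B_4.
\]
Each of the $38$ points of the four planted transporters is covered exactly
once by $R$ and exactly once by $B$. The only other points covered are $x$, by
$R$ alone, and $y$, by $B$ alone. No triple lies in both $R$ and $B$. Thus
$(R,B)$ is a standard transporter from $x$ to $y$ with root edges $e$ and $f$.
Its core comes from unused lines, so it is disjoint from the cores of all
members of $\mathfrak{T}$. This contradicts the maximality of $\mathfrak{T}$.
Hence $H$ is a Kirkman triple system of order $n$ and girth greater than $g$.
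\end{proof}

\end{document}
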